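\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title[Unit sphere decompositions]{Unit sphere decompositions of Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
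We prove that $\R^{n+3}$ is a disjoint union of unit $n$-spheres for every $n$, and that $\R^{n+2}$ is not when $n\geq 16$. No continuity or measurability is assumed. This decides whether $\R^d$ can be decomposed into unit $n$-spheres for all but fourteen pairs $(n,d)$.
\end{abstract}

\maketitle

\section{Motivation and statement of results}

Conway and Croft \cite{CC} showed by transfinite induction that $\R^3$ is a disjoint union of unit circles. The same method decomposes $\R^{2n+1}$ into unit $n$-spheres \cite{BM}. It relies on the fact that two $n$-spheres in general position in $\R^{2n+1}$ are disjoint, which fails in every smaller dimension. At the other extreme, $\R^{n+1}$ has no decomposition even into topological $n$-spheres \cite{BM}, while Bankston and Fox \cite{BF} found a topological decomposition of $\R^{n+2}$. For unit spheres, the whole range $n+2\leq d\leq 2n$ is recorded as open by Fatalini \cite{Fat}. The case $d=n+2$ is singled out by Asimov, Frick, Harrison and Pegden \cite{AFHP}.

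The main theorem of \cite{AFHP} concerns decompositions in which the sphere through a point varies continuously. It says that if an open subset of $\R^d$ has such a decomposition into unit $n$-spheres, then $d\geq 2n+1$, with equality possible only for $n\in\{0,1,3,7\}$. Thus both the known construction and the known obstruction point to the dimension $2n+1$. We show that for arbitrary decompositions the threshold is much lower.

\begin{theorem}\label{thm:main}
For every $n\geq1$ and $d\geq n+3$, the space $\R^d$ is a disjoint union of unit $n$-spheres. If $n\geq 16$ and $d\leq n+2$, then it is not.
\end{theorem}

The construction is short and is given in Section \ref{sec:ex}. Most of the paper is devoted to the obstruction, which cannot be detected near a single point or a single plane: in Section \ref{sec:ex} we also decompose the solid tube $\R^2\times\overline{B}{}^n\subset\R^{n+2}$ into unit $n$-spheres.

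A decomposition made with the axiom of choice need not have any regularity, so we study its closure in the space of unit spheres. Transverse intersections are stable, and therefore no two spheres of the closure meet transversely. This alone is no obstruction, as the family of all unit spheres parallel to a fixed hyperplane shows. However, each limit sphere that is not part of the decomposition must itself be covered by disjoint spheres. We deduce that these limit spheres form a set of dimension at most three, independently of $n$. For large $n$ this is incompatible with Kakutani's fixed point theorem.

The argument counts dimensions, and it does not settle the following cases.

\begin{question}
Is $\R^{n+2}$ a disjoint union of unit $n$-spheres for some $n$ with $2\leq n\leq 15$?
\end{question}

\section{Proof of the main result}\label{sec:proof}

A decomposition of $\R^d$ gives one of $\R^{d+1}$ by taking parallel copies. The first half of Theorem \ref{thm:main} therefore follows from Example \ref{ex:three}, and for the second half it suffices to treat $d=n+2$. Throughout this section $n\geq16$, $d=n+2$, and we suppose that $\cF$ is a decomposition of $\R^d$ into unit $n$-spheres. We call its members \emph{fibers}.

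Let $\cG$ be the manifold of unit $n$-spheres in $\R^d$, with a Riemannian metric. Let $\cK$ be the closure of $\cF$ in $\cG$, and call the members of $\cN=\cK\setminus\cF$ \emph{ghosts}. If two distinct members of $\cK$ intersect, then at least one is a ghost. Two spheres \emph{cross} if their tangent spaces at some common point span $\R^d$. This is an open condition, so \emph{no two members of $\cK$ cross}.

We use the following facts about the topological dimension of separable metric spaces \cite{HW}.
\begin{enumerate}
\item[(D1)] A countable union of compact sets of dimension at most $k$ has dimension at most $k$. Dimension is subadditive on products and is at most the Hausdorff dimension.
\item[(D2)] A compact space of finite dimension $k\geq2$ contains a $k$-dimensional \emph{Cantor manifold}, that is, a compact set which no closed subset of dimension at most $k-2$ disconnects. A connected $k$-manifold, $k\geq 2$, stays connected after removing a set of dimension at most $k-2$ and a point.
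\item[(D3)] A continuous map on a compact space which is at most two-to-one raises dimension by at most one.
\item[(D4)] If $X$ is compact and $A\subset X$ is $\sigma$-compact with $\dim A<k$, then the maps without zeros on $A$ are dense in $C(X,\R^k)$. (For compact $A$ this is the theorem on unstable values. The general case follows from Baire's theorem.)
\end{enumerate}

We also need a standard observation. The \emph{tangent cone} of $E\subset\R^l$ at $x\in E$ consists of the limits of positive multiples of $x'-x$, as $x'\to x$ in $E$.
\begin{enumerate}
\item[(D5)] The points of $E$ whose tangent cone meets some subspace of codimension $k$ only in $0$ are covered by countably many Lipschitz images of subsets of $\R^k$. The points at which some linear functional is positive on all nonzero vectors of the tangent cone form a countable set.
\end{enumerate}
Indeed, in the first case there are a rational linear map $\pi\colon\R^l\to\R^k$ and an integer $j$ with $|x'-x|\leq j|\pi(x'-x)|$ for all $x'\in E$ within $1/j$ of $x$. On a set of diameter at most $1/j$ whose points share $\pi$ and $j$, the map $\pi$ has a Lipschitz inverse. In the second case we get $|x'-x|\leq j\pi(x'-x)$, and such a set has at most one point.

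Next we fix coordinates. A sphere $T\in\cG$ has a center $c$ and a unit normal $\pm\nu$ to the hyperplane containing it. A subset of $\cG$ is \emph{small} if $\nu$ can be chosen continuously on it so that any two centers, and any two normals, are at distance at most $1$. Normals of nearby spheres are always chosen in this way. The sphere $T$ is the zero set of
\[
F_T\colon\R^d\to\R^2,\qquad F_T(x)=\Bigl(\tfrac12\bigl(|x-c|^2-1\bigr),\ \nu\cdot(x-c)\Bigr).
\]
A \emph{sphere function} is a function $\alpha|x|^2+b\cdot x+\gamma$. Those that vanish on $T$ are the functions $e\cdot F_T$ with $e\in\R^2$, and they form the \emph{pencil} of $T$. For $e\neq0$ their zero sets are the hyperspheres containing $T$, where hyperplanes count as hyperspheres. We write $e^\perp$ for $e$ rotated by a right angle. On a round sphere $M$, a sphere function $g$ agrees with an affine function, and for each $y\in M$ there is a constant $\kappa$ with
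\begin{equation}\label{eq:taylor}
g(x)=g(y)+\nabla_Mg(y)\cdot(x-y)+\kappa|x-y|^2\qquad(x\in M).
\end{equation}
Here $\nabla_M$ is the gradient along $M$.

Let $T'$ have center $c'$ and normal $\nu'$, and let $\varepsilon=\dist(T,T')$ be small. For $c+u\in T$,
\begin{equation}\label{eq:near}
F_{T'}(c+u)=\Bigl(-(c'-c)\cdot u+\tfrac12|c'-c|^2,\ (\nu'-\nu)\cdot u-\nu'\cdot(c'-c)\Bigr).
\end{equation}
Hence $\max_T|F_{T'}|$ is comparable to $\varepsilon$. If $T'\to T$ in a given tangent direction, then $F_{T'}/\varepsilon$ converges on $T$ to a map
\[
L(u)=(v\cdot u,\ w\cdot u+h),
\]
and $(v,w,h)\in\nu^\perp\times\nu^\perp\times\R$ are linear coordinates on the tangent space of $\cG$ at $T$. Since $DF_T$ is an isometry on each normal plane of $T$, the point $y'\in T'$ nearest to $y\in T$ satisfies
\begin{equation}\label{eq:recip}
F_T(y')=-F_{T'}(y)+O\bigl(\varepsilon|F_{T'}(y)|\bigr).
\end{equation}

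We begin with four lemmas on the relative position of spheres.

\begin{lemma}\label{lem:pairs}
Let $T,R\in\cG$ be distinct.
\begin{enumerate}
\item[(a)] If $T$ and $R$ do not cross, then $e\cdot F_T\geq0$ on $R$ for some unit vector $e$.
\item[(b)] Let $s,g$ be a basis of the pencil of $T$. If $s$ takes both signs on $R$, and $g$ takes both signs on $R\cap\{s=0\}$, then $T$ and $R$ cross.
\item[(c)] If $T$ and $R$ intersect without crossing, then one of the following holds.
\begin{itemize}
\item $T\cap R$ is an $(n-1)$-sphere, and exactly one hypersphere contains $T\cup R$.
\item $T\cap R$ is a single point $y$, and on $R$ we have
\[
F_T(x)=\kappa|x-y|^2a+m(x)a^\perp,
\]
where $\kappa>0$, $|a|=1$, and either $m\equiv0$ or $\nabla_Rm(y)\neq0$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
On $R$ the map $F_T$ agrees with an affine map $A$ on the $(n+1)$-plane of $R$. The level sets of $A$ have positive dimension, so $A(R)$ is the image of the ball bounded by $R$ and is convex. If $0$ is an interior point of $A(R)$, then $A$ is onto and $A^{-1}(0)$ meets the open ball. It therefore meets $R$ transversely, and $T$ crosses $R$. Otherwise $A(R)$ lies in a closed half-plane bounded by a line through $0$. This proves (a). In (b), every nonzero element of the pencil takes both signs on $R$, so (a) applies.

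For (c), let $y\in T\cap R$ and take $e$ from (a). By \eqref{eq:taylor}, $e\cdot F_T=\kappa|x-y|^2$ on $R$, with $\kappa\geq0$. If $e^\perp\cdot F_T$ has zero gradient along $R$ at $y$, then $F_T$ is $|x-y|^2$ times a nonzero vector on $R$. If this gradient is nonzero, we get the first alternative for $\kappa=0$ and the second for $\kappa>0$.
\end{proof}

An $(n-1)$-sphere that is the intersection of two members of $\cK$ is a \emph{seam}. In the second alternative of (c) we say that $R$ \emph{touches} $T$, with \emph{contact point} $y$ and \emph{direction} $a$. The pair $(T,R)$ is \emph{tangent} if $m\equiv0$ and \emph{oblique} otherwise. On the pairs of either kind, $y$, $\kappa$, $a$ and $m$ are uniquely determined and vary continuously.

A semialgebraic map is smooth on each stratum of a finite stratification of its domain. So the tangent pairs, and also the oblique pairs, form a countable union of compact sets on which the contact point is Lipschitz. The same holds for the spheres that meet a fixed round sphere or hypersphere $M$ in exactly one point. Put
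\[
Z(M)=\{y\in M: R\cap M=\{y\}\text{ for some }R\in\cK\}.
\]
A compact nonmeager set has interior points, and so we have the following.
\begin{enumerate}
\item[($*$)] Let $M'$ be $M$ or a round sphere in $M$. If $Z(M)\cap M'$ is nonmeager in $M'$, there are a small compact set $\cB\subset\cK$ and a Lipschitz map $p\colon\cB\to M$ such that $R\cap M=\{p(R)\}$ for $R\in\cB$, and $p(\cB)$ contains an open ball of $M'$. We may replace $\cB$ by a subset of arbitrarily small diameter with the same properties.
\end{enumerate}

\begin{lemma}\label{lem:oblique}
Let $P$ be a compact set of oblique pairs and let $\eta>0$. Let $(T,R)\in P$ have contact point $y$ and direction $a$. If $T'\in\cG$ is close enough to $T$, depending only on $P$ and $\eta$, and if $a\cdot F_{T'}(y)<-\eta|F_{T'}(y)|$, then $T'$ crosses $R$.
\end{lemma}

\begin{proof}
Put $e=F_{T'}(y)/|F_{T'}(y)|$, $s=e^\perp\cdot F_{T'}$, $g=a\cdot F_{T'}$ and $\varepsilon=\dist(T,T')$. Then $s(y)=0$, and $\nabla_Rs(y)=(e\cdot a)\nabla_Rm(y)+O(\varepsilon)$ is bounded away from zero. Thus $R\cap\{s=0\}$ is an $(n-1)$-sphere through $y$ whose diameter is bounded below. On it, $g=\kappa|x-y|^2+O(\varepsilon)$ is positive at the point opposite $y$, whereas $g(y)<0$. Apply Lemma \ref{lem:pairs}(b).
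\end{proof}

A \emph{triangle} in a space $X$ is a set of three points, any two of which lie in one quasi-component of the complement of the third. A triangle in a subspace of $X$ is also a triangle in $X$.

\begin{lemma}\label{lem:triangle}
\mbox{}
\begin{enumerate}
\item[(a)] Let $\cB\subset\cK$ be small and compact, and let $p\colon\cB\to\R^d$ be continuous with $p(R)\in R$. Then $p(\cB)\setminus p(\cB\cap\cN)$ has no triangle. In particular, if $p(\cB)$ contains a topological $k$-ball with $k\geq2$, then $\dim p(\cB\cap\cN)\geq k-1$.
\item[(b)] Every compact subset of $\cF$ has dimension at most $1$.
\item[(c)] A hypersphere contains only countably many fibers.
\end{enumerate}
\end{lemma}

\begin{proof}
For $T,T'$ in a small set put $N=(\nu+\nu')/2$, $\delta=\nu'-\nu$, $z=c'-c$ and $f(T,T')=N\cdot z$. Note that $N\cdot\delta=0$. If $f(T,T')=0$, then $T$ and $T'$ intersect. Indeed, we can choose $\xi$ orthogonal to $N$, $\delta$ and $z$ so that
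\[
\zeta=\frac{\delta\cdot z}{4|N|^2}N+\xi
\]
has squared length $1-|z|^2/4$, and then $(c+c')/2+\zeta$ lies on both spheres.

Thus $f$ is continuous, antisymmetric, and nonzero on pairs of distinct fibers. It follows that a space with a continuous injection into a small subset of $\cF$ has no triangle. For if the points of a triangle correspond to $T_1,T_2,T_3$, then the sign $s_i$ of $f(T_i,T_j)$ does not depend on $j\neq i$, and antisymmetry gives $s_1=-s_2=s_3=-s_1$.

In (a), each point of $p(\cB)\setminus p(\cB\cap\cN)$ has exactly one preimage, namely its fiber. By compactness this preimage depends continuously on the point, so there is no triangle. The rest of (a), and (b), now follow from (D1) and (D2). For (c), two nearby unit spheres in a hypersphere with center $c+\lambda\nu$ satisfy $z=-\lambda\delta$, and two in a hyperplane satisfy $\delta=0$ and $\nu\cdot z=0$. In both cases $f=0$, so the fibers in a hypersphere form a discrete set.
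\end{proof}

\begin{lemma}\label{lem:A}
There is a set $\cA\subset\cK$, which is a countable union of Lipschitz images of compact subsets of $\R^3$, with the following property. If $T\in\cK\setminus\cA$, then all members of $\cK$ that meet $T$ in a seam lie in one hypersphere.
\end{lemma}

\begin{proof}
Suppose that $T$ meets $R_1,R_2\in\cK$ in seams $\sigma_1,\sigma_2$, and that $b_i\cdot F_T$ vanishes on $R_i$, with $b_1,b_2$ linearly independent. Let $L$ represent a vector of the tangent cone of $\cK$ at $T$, given by a sequence $T'\to T$.

The function $b_i\cdot L$ cannot take both signs on $\sigma_i$. To see this, complete $g=b_i\cdot F_T$ to a basis $s,g$ of the pencil of $R_i$. Then $s$ changes sign on $T$ along $\sigma_i$, so it changes sign on $T'$, and $T'\cap\{s=0\}$ tends to $\sigma_i$. By \eqref{eq:recip}, $g/\varepsilon$ on $T'$ tends to $-b_i\cdot L$. If this took both signs on $\sigma_i$, then $T'$ would cross $R_i$ by Lemma \ref{lem:pairs}(b).

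Write $\sigma_i=\{c+u\in T:u\cdot\xi_i=r_i\}$ with $0\neq\xi_i\in\nu^\perp$, and $b_i=(b_{i1},b_{i2})$. Consider the subspace
\[
h=0,\qquad (b_{i1}v+b_{i2}w)\cdot\xi_i=0\quad(i=1,2),
\]
which has codimension $3$. For a nonzero vector in it, some $b_{i1}v+b_{i2}w$ is nonzero, and then $b_i\cdot L$ takes both signs on $\sigma_i$. So the tangent cone meets this subspace only in $0$. Apply (D5) and take the closures of the pieces, which we may assume to be bounded.
\end{proof}

The obstruction rests on the next three lemmas. The first two are steps toward the third. For a hypersphere $H$, let $\cK(H)$ be the set of members of $\cK$ contained in $H$.

\begin{lemma}\label{lem:leaves}
There are a $\sigma$-compact set $\cS\subset\cK$ of Hausdorff dimension at most $8$ and countably many hyperspheres $H_j$ such that $\cN\subset\cS\cup\bigcup_j\cK(H_j)$.
\end{lemma}

\begin{lemma}\label{lem:H}
For every hypersphere $H$, the set $Z(H)$ is meager in $H$, and $\dim\cK(H)\leq2$.
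\end{lemma}

\begin{lemma}\label{lem:structure}
Every ghost belongs to $\cA$, and every seam is contained in a fiber.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:leaves}]
We include $\cA$ in $\cS$. It is enough to treat the remaining ghosts in one small closed ball of $\cG$. Consider the touching pairs $(T,R)\in\cK\times\cK$ with $T$ in this ball. Fix a countable family of compact sets $P$ of such pairs, each consisting only of tangent pairs or only of oblique pairs, so that every pair lies in sets $P$ of arbitrarily small diameter. For an open ball $V\subset\R^d$ with rational center and radius, say that $(P,V)$ \emph{covers} $T$ if $T\cap V$ is nonempty and each of its points is the contact point of some $(T,R)\in P$.

Each $T\in\cN\setminus\cA$ is covered by some $(P_1,V_1)$ and $(P_2,V_2)$ of one of two types:
\begin{enumerate}
\item[(O)] $P_1=P_2$ consists of oblique pairs, with directions in an arc of length $\pi/8$;
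\item[(T)] $P_1$ and $P_2$ consist of tangent pairs, with directions in closed arcs $A_1$ and $A_2$ such that $A_1$ is disjoint from $A_2\cup-A_2$.
\end{enumerate}
Indeed, by Lemmas \ref{lem:A} and \ref{lem:triangle}(c), only countably many fibers meet $T$ in a seam. So the fibers touching $T$ cover a comeager subset of $T$. If the oblique ones cover a nonmeager set, we get (O). Otherwise the tangent ones cover a comeager set. Those with a given direction $\pm a$ lie in the hypersphere $a^\perp\cdot F_T=0$, so there are countably many of them. Hence there are at least two directions, up to sign, every neighborhood of which accounts for a nonmeager subset of $T$. This gives (T).

Choose disjoint closed $2$-disks $D_i\subset V_i$ and a compact neighborhood of $T$ in $\cG$ whose members meet each $D_i$ transversely in a single interior point $z_i$. On this neighborhood put $\pi=(z_1,z_2)\in D_1\times D_2\subset\R^4$. Countably many choices of all these data suffice. Fix one, and let $\cE$ be the set of $T\in\cN\setminus\cA$ to which it applies.

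We claim that there is an integer $j$ such that any two distinct $T,T'\in\cE$ at distance at most $1/j$ either meet in a seam or satisfy
\begin{equation}\label{eq:holder}
\dist(T,T')^2\leq j\,|\pi(T)-\pi(T')|.
\end{equation}
If not, there is a sequence of pairs $T,T'\in\cE$ at distance $\varepsilon\to0$ that do not meet in a seam and have $|\pi(T)-\pi(T')|=o(\varepsilon^2)$. By Lemma \ref{lem:pairs}(a), there is a unit vector $e$ with $g=e\cdot F_{T'}\geq0$ on $T$. Put $s=e^\perp\cdot F_{T'}$.

Both $g$ and $s$ are $o(\varepsilon^2)$ at the points $z_i=c+u_i$ of $T$. On $T$ write $g=\gamma+b\cdot u$, where $\gamma\geq|b|$. Then $g(z_1)+g(z_2)\geq\gamma(2-|u_1+u_2|)$. Since $|z_1-z_2|$ is bounded below, $g$ and $\nabla_Tg$ are $o(\varepsilon^2)$ on all of $T$. Consequently $\max_T|s|$ is comparable to $\varepsilon$. Expand $s$ by \eqref{eq:taylor} at one of the points $z_i$ and evaluate at the other. This bounds the quadratic coefficient by $O(|\nabla_Ts(z_i)|)+o(\varepsilon^2)$, and so $|\nabla_Ts(z_i)|\gtrsim\varepsilon$.

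Thus $s$ vanishes on an $(n-1)$-sphere in $T$ that passes within $o(1)$ of $z_1$ and $z_2$. This sphere is not $T\cap T'$, so $g$ is not identically zero on $T$, and it has at most one zero there. We can therefore choose $y_i\in T\cap V_i$ with
\begin{equation}\label{eq:yi}
s(y_i)=0,\qquad |\nabla_Ts(y_i)|\gtrsim\varepsilon,\qquad g(y_i)>0.
\end{equation}

The same reasoning applies with $T$ and $T'$ exchanged, and gives a unit vector $e'$. Formula \eqref{eq:recip} at a point where $|s|\gtrsim\varepsilon$ shows that $e'\cdot e^\perp=o(1)$. At $y_1$ it shows that $e'\cdot e\leq o(1)$. So $e'=-e+o(1)$. Passing to a subsequence, assume that $e\to e_0$. Exchanging $T$ and $T'$ then replaces $e_0$ by $-e_0$.

In case (O), one of the four vectors $\pm e_0,\pm e_0^\perp$ makes an angle at most $5\pi/16$ with $-a$ for all directions $a$ of $P_1$. If it is $\pm e_0$, we may assume that it is $e_0$, and we take $y=y_1$. If it is $\pm e_0^\perp$, we take $y\in T\cap V_1$ at a small fixed distance from $z_1$, with $\pm s(y)\gtrsim\varepsilon$. In both cases $a\cdot F_{T'}(y)<-\frac12|F_{T'}(y)|$ eventually. Some pair $(T,R)\in P_1$ has contact point $y$, and $T'$ crosses $R$ by Lemma \ref{lem:oblique}. This is a contradiction.

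In case (T), the vectors $\pm e_0^\perp$ miss one of the arcs $A_i$. We may then assume that $e_0\cdot a<0$ on that arc. Take $(T,R)\in P_i$ with contact point $y=y_i$. The sphere function $g-e\cdot F_T$ has coefficients $O(\varepsilon)$ and equals $g$ on $T$. Since $R$ and $T$ have the same tangent space at $y$, \eqref{eq:taylor} gives
\[
g(x)=\bigl(\kappa\, e\cdot a+O(\varepsilon)\bigr)|x-y|^2+o(\varepsilon^2)\qquad(x\in R),
\]
where $\kappa\,e\cdot a$ is negative and bounded away from zero. By \eqref{eq:yi}, $R\cap\{s=0\}$ is an $(n-1)$-sphere through $y$ of diameter $\gtrsim\varepsilon$. So $g$ is positive at $y$ and negative at the opposite point of this sphere. Again $T'$ crosses $R$, and the claim is proved.

Divide $\cE$ into countably many pieces of diameter at most $1/j$, and consider one piece. Suppose that $T,T'$ in this piece violate \eqref{eq:holder}. Then so do $U,T'$ for all $U$ in the piece near $T$. All these $U$ meet $T'$ in seams, so they lie in one hypersphere, because $T'\notin\cA$. By the Lindel\"of property, countably many hyperspheres contain every sphere that belongs to a violating pair. The other spheres of the piece satisfy \eqref{eq:holder} pairwise. On their closure, $\pi$ has an inverse that is H\"older with exponent $1/2$. This closure has Hausdorff dimension at most $8$, and we add it to $\cS$.
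\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:H}]
Let $H=\{t=0\}$ for a sphere function $t$. Suppose that $Z(H)$ is nonmeager in $H$, and take $\cB$ and $p$ from ($*$), with an open ball $O\subset p(\cB)$ of $H$. On each $R\in\cB$ we have $t=\kappa|x-p(R)|^2$ with $\kappa\neq0$. After shrinking $\cB$ and possibly changing the sign of $t$, we may assume that $\kappa>0$ throughout, and that the tangent spaces $T_{p(R)}R$ are within angle $1/10$ of each other.

For a round $n$-sphere or $n$-plane $\beta\subset H$, define the compact set
\[
Y(\beta)=\{y\in\beta: y=p(R)\text{ and }T_yR=T_y\beta\text{ for some }R\in\cB\}.
\]
We first show that \emph{$Y(\beta)\cap Y(\beta')$ is finite when $\beta\neq\beta'$}. Otherwise $\beta$ and $\beta'$ meet transversely in $H$, and there are points $y,y'\in Y(\beta)\cap Y(\beta')$ at arbitrarily small distance $\eta>0$. Let $R\in\cB$ be tangent to $\beta$ at $y$, and let $R'\in\cB$ be tangent to $\beta'$ at $y'$. Write $\beta'=\{t=f=0\}$ for a sphere function $f$. By \eqref{eq:taylor}, the pencil of $R'$ has a basis
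\[
g=t-\kappa'|x-y'|^2,\qquad s=f-\mu|x-y'|^2,
\]
with $\mu$ bounded. The gradient $\nabla_Rs(y)=\nabla_\beta f(y)+O(\eta)$ is bounded away from zero. Moreover $s(y)=O(\eta^2)$, $s(y')=0$, and $y'$ is within $O(\eta^2)$ of $R$. So $s$ has zeros on $R$ within $O(\eta^2)$ of $y$ and of $y'$. On $R$ we have $g=\kappa|x-y|^2-\kappa'|x-y'|^2$, and its values at these two zeros are $-\kappa'\eta^2+O(\eta^3)$ and $\kappa\eta^2+O(\eta^3)$. Hence $R$ crosses $R'$, which is impossible.

Now suppose that $R\in\cB$ lies in one of the hyperspheres $H_j$ of Lemma \ref{lem:leaves}. Either $H_j\cap H$ is the single point $p(R)$, or $H_j$ is transverse to $H$ and $p(R)\in Y(H_j\cap H)$. List the transverse intersections without repetition as $\beta_1,\beta_2,\ldots$. Then
\[
p(\cB\cap\cN)\subset E\cup\bigcup_iY(\beta_i),
\]
where $E$ has Hausdorff dimension at most $8$. We add to $E$ the countably many points that lie in two of the sets $Y(\beta_i)$.

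Choose a round $3$-sphere $M\subset O$ that has a tangent vector $\xi$, at some point $y_0$, making an angle greater than $1$ with all the spaces $T_{p(R)}R$. Since $3+8<n+1=\dim H$, almost every isometry of $H$ moves $M$ off $E$. After a small motion we may thus assume that $M$ misses $E$ and lies in no $\beta_i$. The compact sets $M\cap Y(\beta_i)$ are then pairwise disjoint, and by Lemma \ref{lem:triangle}(a) the set
\[
X=M\setminus\bigcup_iY(\beta_i)
\]
has no triangle. We obtain a contradiction by finding one.

Let $\cC$ be the family of round $2$-spheres in $M$ that are contained in some $Y(\beta)$. If $C\in\cC$ lies in $Y(\beta)$ and $\beta$ is not on our list, then $C$ meets each $Y(\beta_i)$ in a finite set. In that case $X$ contains all but countably many points of $C$, and so it has a triangle. Hence every member of $\cC$ is of the form $M\cap\beta_i$, and $\cC$ is countable.

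By compactness, a $2$-sphere that is a limit of members of $\cC$ also belongs to $\cC$. Moreover, members of $\cC$ that pass near $y_0$ have diameter bounded below, since a tiny $2$-sphere in $M$ near $y_0$ has a tangent vector close to $\xi$. So near $y_0$ the union of $\cC$ is closed and meager. Choose an open ball $U\subset M$ that misses this union, and three points $x_1,x_2,x_3\in X\cap U$.

Suppose that $x_1$ and $x_2$ lie in different quasi-components of $X\setminus\{x_3\}$. Then some closed set $W\subset M$, disjoint from $X\setminus\{x_3\}$, separates them in $M$. We use two classical theorems \cite{Kur}. First, if a closed subset of $S^3$ separates two points, then so does one of its components. So we may take $W$ to be connected. Second, by Sierpi\'nski's theorem, a continuum covered by countably many pairwise disjoint closed sets lies in one of them. A point does not separate $M$, so $W\subset M\cap Y(\beta_i)$ for some $i$. A proper closed subset of a round $2$-sphere does not separate $M$ either. Therefore $W=M\cap\beta_i\in\cC$, and $W$ misses the connected set $U$, which is absurd. By symmetry, $x_1,x_2,x_3$ form a triangle. This proves that $Z(H)$ is meager.

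Finally, suppose that $\dim\cK(H)\geq3$. By (D1) and (D2), $\cK(H)$ contains a Cantor manifold $\mathcal{M}$ of dimension at least $3$ and of arbitrarily small diameter. Write each $R\in\mathcal{M}$ as $H\cap\{s_R=0\}$, with $s_R$ in the pencil of $R$ and continuous in $R$. Take distinct $R_0,R_1\in\mathcal{M}$. Near a point of $R_0\setminus R_1$ there is a nonempty open set $O'\subset H$ on which $s_{R_0}s_{R_1}<0$. For $x\in O'$, the closed set $\{R\in\mathcal{M}:x\in R\}$ disconnects $\mathcal{M}$, so it has dimension at least $2$.

Let $S$ be the fiber through $x\in O'$. Suppose that $S$ is not tangent to $H$ at $x$. Since $S$ crosses no member of $\mathcal{M}$, every $R\in\mathcal{M}$ through $x$ is then tangent to the $(n-1)$-dimensional space $T_xS\cap T_xH$. But at most two unit spheres in $H$ have a given tangent space at $x$, so these $R$ form a set of dimension at most $1$. This is a contradiction, so $S$ is tangent to $H$. By \eqref{eq:taylor}, either $S\subset H$ or $S\cap H=\{x\}$. Lemma \ref{lem:triangle}(c) now shows that $Z(H)$ is comeager in $O'$, contrary to the first part.
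\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:structure}]
We first show that a hypersphere $H$ contains only countably many ghosts outside $\cA$. Let $T$ be such a ghost, and write $H=\{b\cdot F_T=0\}$ with $|b|=1$.

The set $Z(H)\cap T$ is meager in $T$. Otherwise ($*$) gives $\cB$ and $p$ such that $p(\cB)$ contains an $n$-ball. The set $p(\cB\cap\cS)$ is $\sigma$-compact and has dimension at most $8$. On $\cB\cap\cK(H_j)$ the map $p$ is constant if $H_j$ is tangent to $H$. If $H_j$ is transverse to $H$, then $p$ is at most two-to-one there, since $R$ has the same tangent space as $H\cap H_j$ at $p(R)$. By Lemma \ref{lem:H} and (D3), each $p(\cB\cap\cK(H_j))$ has dimension at most $3$. So $\dim p(\cB\cap\cN)\leq8<n-1$, contrary to Lemma \ref{lem:triangle}(a).

Since $T\notin\cA$, a comeager subset of $T$ is covered by fibers that touch $T$ and do not lie in $H$. By the formula in Lemma \ref{lem:pairs}(c), such a fiber meets $H$ only at its contact point, unless it is oblique with $a\cdot b^\perp\neq0$. So fibers of this last kind cover a nonmeager subset of $T$. Among them choose $n+1$, with directions $a_i$ and contact points $c+u_i$, such that the vectors $u_i$ are linearly independent.

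Let $L$ represent a vector of the tangent cone of $\cK(H)$ at $T$. By \eqref{eq:recip} we have $b\cdot L=0$. The proof of Lemma \ref{lem:triangle}(c) gives $(\nu+\nu')\cdot(c'-c)=0$ for nearby spheres in $H$, so $h=0$. Thus $L(u)=(\xi\cdot u)b^\perp$ for some $\xi\in\nu^\perp$. Lemma \ref{lem:oblique} implies that
\[
(a_i\cdot b^\perp)(\xi\cdot u_i)\geq0\qquad(1\leq i\leq n+1).
\]
The sum of these expressions is positive unless $\xi=0$. By (D5), only countably many $T\in\cK(H)$ have a tangent cone of this kind.

Together with Lemma \ref{lem:leaves}, this shows that $\cN$ has Hausdorff dimension at most $8$. It follows that
\begin{equation}\label{eq:meager}
Z(M)\text{ is meager in }M\text{ for every round sphere $M$ of dimension $n-1$ or $n$.}
\end{equation}
For otherwise ($*$) gives a Lipschitz map $p$ whose image contains an $(n-1)$-ball, while $\dim p(\cB\cap\cN)\leq8<n-2$. This contradicts Lemma \ref{lem:triangle}(a).

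If $T$ were a ghost outside $\cA$, then $Z(T)$ would be comeager in $T$. So $\cN\subset\cA$. Next let $\sigma=T\cap T'$ be a seam, and let $H$ be the hypersphere containing $T\cup T'$. Suppose that no fiber contains $\sigma$. A fiber $S$ that meets $\sigma$ in more than one point meets both $T$ and $T'$ in seams. If the hyperspheres containing $S\cup T$ and $S\cup T'$ were distinct, their intersection $S$ would contain $\sigma$. So both equal $H$, and there are only countably many such $S$. Hence $Z(\sigma)$ is comeager in $\sigma$, contrary to \eqref{eq:meager}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to derive a contradiction from Lemma \ref{lem:structure}. Let $Z$ be the set of contact points of touching pairs in $\cA\times\cA$. It is $\sigma$-compact and has Hausdorff dimension at most $6$. For $y\in\R^d$, let $\cK_y$ be the nonempty compact set of members of $\cK$ through $y$. We make two observations about a point $y\notin Z$ with fiber $S$.

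First, if $T,T'\in\cK_y$ are distinct ghosts, then they do not touch, so they meet in a seam. This seam lies in $S$, and therefore $T\cap T'=T\cap S=T'\cap S$. It follows that \emph{$y$ lies on at most one seam}. Second, it follows that \emph{if two members of $\cK_y$ touch, then $\cK_y$ has no other member, and $y$ lies on no seam.}

Let $I=[-5,5]^d$. We will construct a convex-valued map on $I$ that stays within $3$ of the identity in each coordinate and omits the origin. Recall that $d\geq18$.

By (D4), there is a continuous $\varphi\colon I\to\R^7$ with $|\varphi_i(y)-y_i|\leq1$ and with no zero on $Z$.

Let $\cK_I$ be the compact set of members of $\cK$ that meet $I$. There is a continuous $\psi\colon\cK_I\to\R^6\setminus\{0\}$ with $|\psi_i(T)-c_{7+i}|\leq1$, where $c$ is the center of $T$. To find it, use (D4) to choose the first four coordinates with no common zero on $\cA$. Their common zero set is a compact subset of $\cF$, so it has dimension at most $1$ by Lemma \ref{lem:triangle}(b). Then choose the last two coordinates with no common zero on this set.

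Now consider the compact set
\[
Y=\{y\in I:\varphi(y)=0\text{ and }0\in\conv\psi(\cK_y)\},
\]
which is disjoint from $Z$. Since $\psi$ is uniformly continuous and bounded away from zero, there is an $\varepsilon>0$ such that every $y\in Y$ occurs in the compact set
\[
\mathcal{Y}=\{(y,T,R):y\in Y,\ T,R\in\cK_y,\ \dist(T,R)\geq\varepsilon\}.
\]
Identify two points of $Y$ if they lie on a common seam. By the first observation this is an equivalence relation. It is closed: two distinct equivalent points lie in $T\cap R$ for a triple in $\mathcal{Y}$, and if their limits are distinct, then the limiting spheres meet in a seam containing both. So the quotient $Q$ is a compact metrizable space. We claim that $\dim Q\leq4$. It is covered by the images of countably many compact subsets of $\mathcal{Y}$ of the following two kinds.

In a subset of the first kind, $T$ and $R$ touch and $T\in\cA$. Since $y\notin Z$, we have $R\notin\cA$, so $R$ is a fiber. By the second observation, the subset maps injectively to $Q$. It also embeds in the product of $\cA$ with a compact subset of $\cF$. So its image has dimension at most $3+1$.

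In a subset of the second kind, $T\cap R$ is a seam. The image in $Q$ is homeomorphic to the compact set of these seams. Given one of them, choose an affine $3$-plane that meets it transversely at some point and misses $Z$. This is possible by a generic translation, since $3+6<d$. Nearby seams meet the plane in a nearby point that varies continuously, and by the first observation distinct seams give distinct points. So the image has dimension at most $3$. The claim follows from (D1).

Every equivalence class has diameter at most $2$, so it has a saturated open neighborhood in $Y$ of diameter less than $5/2$. Using a partition of unity, we get a continuous map $Q\to\R^d$ that sends the class of each $y$ to a point within $5/2$ of $y$. Take its coordinates numbered $14$ to $18$, perturb them by (D4) so that they have no common zero, and pull them back to $Y$. By Tietze's theorem we obtain a continuous $\chi\colon I\to\R^5$ with $|\chi_i(y)-y_{13+i}|\leq3$ and with no zero on $Y$.

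Finally, put
\[
\Phi(y)=\{\varphi(y)\}\times\conv\psi(\cK_y)\times\{\chi(y)\}\times\{(y_{19},\ldots,y_d)\}\subset\R^d.
\]
The correspondence $y\mapsto y-\Phi(y)$ has closed graph and nonempty convex values contained in $I$. By Kakutani's theorem \cite{Kak} it has a fixed point $y$, which means that $0\in\Phi(y)$. Then $y\in Y$ and $\chi(y)=0$, a contradiction.
\end{proof}

\begin{remark}
The bound $n\geq16$ comes from the $7+6+5=18$ coordinates used in the last proof. We have no reason to think that it is sharp.
\end{remark}

\section{Examples}\label{sec:ex}

Both constructions follow the transfinite scheme of \cite{CC}. Well-order the set to be covered so that every point has fewer than $\mathfrak{c}=|\R|$ predecessors, and treat the points in turn. It suffices to show that, given fewer than $\mathfrak{c}$ spheres of a prescribed form and a point on none of them, some sphere of that form passes through the point and misses them all.

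\begin{example}\label{ex:three}
We decompose $\R^{n+3}=\R^3\times\R^n$. For $(p,z)\in\R^3\times\R^n$ and $e\in S^2$, let
\[
S(p,z,e)=\{(p+te,\ z+v):0\leq t\leq2,\ |v|^2=t(2-t)\}.
\]
This is a unit $n$-sphere with center $(p+e,z)$. It projects to the segment $[p,p+2e]$ in $\R^3$, and its only point above $p$ is $(p,z)$.

Suppose that fewer than $\mathfrak{c}$ such spheres have been chosen and that $(p,z)$ is not yet covered. The directions from $p$ to the points of one earlier segment lie on a great circle. Fewer than $\mathfrak{c}$ great circles cannot cover $S^2$, because each meets a fixed smaller circle in at most two points. So there is an $e$ for which the half-open segment $(p,p+2e]$ misses every earlier segment. The sphere $S(p,z,e)$ could then meet an earlier sphere only above $p$, and its one point there is not yet covered.
\end{example}

\begin{example}\label{ex:tube}
We decompose $\R^2\times\overline{B}{}^n\subset\R^{n+2}$, where $\overline{B}{}^n$ is the closed unit ball. For $q\in\R^2$ and $e\in S^1$, let
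\[
S(q,e)=\{(q+se,\ v):s^2+|v|^2=1\}.
\]
Let $(p,v_0)$ be an uncovered point and put $r=\sqrt{1-|v_0|^2}$. Every sphere $S(p+re,e)$ passes through $(p,v_0)$. We check that an earlier sphere $S(q,f)$ meets only finitely many of them.

A common point $(q+sf,v)$ satisfies $q+sf-p=(r\pm s)e$. Both sides are nonzero, since otherwise $(p,v_0)\in S(q,f)$. So $s$ determines $e$ up to sign. Taking squared lengths gives
\[
|q-p|^2+2s\,f\cdot(q-p)=r^2\pm2rs.
\]
For each sign this has at most one solution $s$, unless $q-p=\pm rf$. In that case we would again have $(p,v_0)\in S(q,f)$.
\end{example}

\section{History}

The decomposition of $\R^3$ into unit circles appears in the appendix of the 1964 paper of Conway and Croft \cite{CC}. Bankston and McGovern \cite{BM} took up spheres of higher dimension in 1979. They obtained the dimension $2n+1$ and asked about $2$-spheres in $\R^4$, a case which Theorem \ref{thm:main} leaves open. Szulkin \cite{Szu} gave an explicit decomposition of $\R^3$ into circles of varying radii, and Jonsson and W\"astlund \cite{JW} showed that the unit circles in a decomposition can be made pairwise unlinked. Our account of this literature follows the survey in \cite{Fat}, which also treats the role of the axiom of choice. The constructions in Section \ref{sec:ex} use that axiom, and they do not address the existence of Borel decompositions.

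Obstructions for continuous decompositions are due to Cobb \cite{Cobb} and to Asimov, Frick, Harrison and Pegden \cite{AFHP}. The sign argument in Lemma \ref{lem:triangle} is an elementary relative of the Borsuk--Ulam argument in \cite{AFHP}. The last step of our proof is a form of the classical principle, going back to Lebesgue and Brouwer, that a large cube has no map with small fibers to a space of lower dimension. The control of the closure in Lemmas \ref{lem:leaves}--\ref{lem:structure} is what allows these ideas to be applied without continuity.

\end{document}
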